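\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=35mm,right=35mm,top=30mm,bottom=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[The full HOMFLY polynomial and genus]{Embedded graphs, the full HOMFLY polynomial and the genus of a link in a thickened surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

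\begin{abstract}
Moffatt associated a link $\calL(G)\subset\Sigma\times I$ with a graph $G$ in an oriented surface $\Sigma$, and showed that its HOMFLY polynomial determines the Bollob\'as--Riordan polynomial of $G$ along $\al\be\ga^2=1$. He conjectured that the full HOMFLY polynomial of any link determines the least genus of a subsurface carrying it. When $\Sigma$ has boundary, we identify the graph polynomial equivalent to the full HOMFLY polynomial of $\calL(G)$. It contains the whole Bollob\'as--Riordan, Krushkal and surface Tutte polynomials. We then put arbitrary tangles on the edges and disprove the conjecture: over a surface of genus $g$ there are links of every genus from $0$ to $g$ with the same class in the HOMFLY skein module.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Jaeger \cite{Ja} showed that replacing each edge of a plane graph by a clasp turns the Tutte polynomial into the HOMFLY polynomial, and Traldi \cite{Tr} allowed four kinds of clasp. In \cite{Mo}, Moffatt carried both results over to a graph $G$ in an oriented surface $\Sigma$. He proved that the two-variable HOMFLY polynomial of the resulting link $\calL(G)\subset\Sigma\times I$ is equivalent to the restriction of the Bollob\'as--Riordan polynomial $R(G;\al,\be,\ga)$ to $\al\be\ga^2=1$ (see also the survey \cite{Mo2}). He also gave a state sum for the \emph{full} HOMFLY polynomial, which is the class of the link in the skein module. As an application he recovered the genus of $\Sigma$ from the polynomial of a non-split essential link of the form $\calL(G)$. He conjectured \cite[Section~4]{Mo} that, for every link $L\subset\Sigma\times I$, the full polynomial determines the least genus of a subsurface over which $L$ can be placed.

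In this paper we ask how much the full polynomial knows. For $\calL(G)$, when $\Sigma$ has boundary, we show that it is equivalent to a Tutte polynomial which remembers the isotopy class of the essential part of every spanning subgraph (Theorem~\ref{th:equiv}). This removes the restriction $\al\be\ga^2=1$. It also gives the later polynomials of Krushkal \cite{Kr} and of Goodall, Krajewski, Regts and Vena \cite{GKRV}.

Our main result concerns the same state sum with arbitrary tangles on the edges. We construct a tangle which ties the two ends of its edge together, but which has weight exactly zero (Theorem~\ref{th:zero}). It follows that Moffatt's conjecture is false for every surface of positive genus. In fact the full polynomial cannot tell a link of the largest possible genus from a link in a ball (Theorem~\ref{th:genus}).

Lower bounds for the genus of a link have been drawn from the Kauffman bracket and from other quantum invariants; see \cite{DK,BKS,CDP}. The closest negative results that we know concern the bracket. Eliahou, Kauffman and Thistlethwaite \cite{EKT} found non-trivial links with the Jones polynomial of an unlink, and Ren \cite{Re} has shown that the bracket need not detect the wrapping number in a thickened annulus. Here the cancellation has to hold in both HOMFLY variables, and it has to remove every term that crosses a handle. Our method is different from theirs. We build a network which adds $2^d$ edge weights at a cost which is a $d$-th power, and a spectral radius argument shows that far fewer than $2^d$ weights are needed to pay that cost. The general idea of simulating new edge weights by networks comes from the complexity theory of the Tutte polynomial \cite{JVW,GJ}.

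In section~\ref{sec:2} we recall the polynomials and the construction of links from graphs. Section~\ref{sec:3} treats the links $\calL(G)$. In section~\ref{sec:4}, which does not depend on section~\ref{sec:3}, we construct the tangle of weight zero. The final section applies it to the genus.

\section{Embedded graphs and their links}\label{sec:2}

\subsection{Embedded graphs}
Throughout, $\Sigma$ is a compact, connected, oriented surface and $G$ is a graph in its interior. A \emph{state} of $G$ is a spanning subgraph $H$, and $N(H)$ is its regular neighbourhood. We write $v(H)$, $e(H)$ and $k(H)$ for the numbers of vertices, edges and components, $n(H)$ for the first Betti number, and $g(H)$ for the genus of $N(H)$. We use $k$, $n$ and $g$ in the same way for surfaces. The \emph{Bollob\'as--Riordan polynomial} \cite{BR} is
\[
R(G;\al,\be,\ga)=\sum_H \al^{k(H)-k(G)}\be^{n(H)}\ga^{2g(H)}.
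\]

\subsection{Links in $\Sigma\times I$}
Put $\de=(x-x^{-1})/y$. The \emph{HOMFLY skein module} of $\Sigma\times I$ is the $\Z[x^{\pm1},y^{\pm1}]$-module spanned by the isotopy classes of oriented links, subject to
\[
xL_+-x^{-1}L_-=yL_0
\]
and to the convention that the unknot is $\de$ times the empty link. The \emph{full HOMFLY polynomial} $P(L)$ is the class of $L$. Up to a factor of $\de$ and a choice of basis, it is the invariant of \cite{Mo}.

The same relation defines the skein module of oriented tangles in a ball with fixed ends. Tangles may have closed components. This module is free, with one basis element for each matching of incoming with outgoing ends, and a matching which can be drawn without crossings is represented by that drawing \cite{Tu}. Equations between tangles always refer to their classes.

An \emph{edge tangle} has four ends, oriented like the sides of an edge ribbon of $N(G)$. There are two crossingless ones without closed components. The tangle $C$ consists of the two sides of the ribbon, and $D$ is what remains when the ribbon is deleted. We say that $\kappa(D+wC)$, with $\kappa\neq0$, has \emph{weight} $w$. \emph{Turning} an edge tangle means rotating it through a right angle and reversing all orientations. This respects the skein relation and exchanges $C$ and $D$. The four clasps of \cite{Tr,Mo} are
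\begin{equation}\label{eq:clasps}
x^{-2}(D+xyC),\quad x^{2}(D-x^{-1}yC),\quad x^{-2}(C+xyD),\quad x^{2}(C-x^{-1}yD).
\end{equation}

Replace the sides of each edge ribbon $e$ in $\partial N(G)$ by an edge tangle $d_eD+c_eC$. The resulting link $L$ satisfies
\begin{equation}\label{eq:state}
P(L)=\sum_H\ \prod_{e\in H}c_e\prod_{e\notin H}d_e\ P(\partial N(H)).
\end{equation}
The link $\calL(G)$ is obtained by using the third clasp of \eqref{eq:clasps} on every edge.

\section{The full polynomial of $\calL(G)$}\label{sec:3}

In this section $\partial\Sigma\neq\emptyset$. We use the following consequence of the basis theorems of Przytycki and Lieberum \cite{Pr,Li}: crossingless oriented diagrams on $\Sigma$ without contractible components are linearly independent in the skein module, provided that their multisets of free homotopy classes are distinct.

A contractible circle of $\partial N(H)$ bounds a unique disc in $\Sigma$. Call it \emph{outer} if $N(H)$ lies locally on the side of this disc, and a \emph{hole} otherwise. Let $c_+(H)$ be the number of outer circles and $c_-(H)$ the number of holes. A component of $N(H)$ which has an outer circle is planar and has only one. Discard these components and fill the holes of the others. This leaves a subsurface $\widehat H$, possibly empty, with no contractible boundary circle. Writing $[X]$ for the isotopy class of a subsurface, we define
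\[
\calT(G;\al,\be)=\sum_H \al^{c_+(H)}\be^{c_-(H)}\,[\widehat H].
\]
This is in the spirit of Krushkal's Tutte skein module \cite{Kr}. Weighting circles by their orientation goes back to Baxter, Kelland and Wu \cite{BKW}.

\begin{theorem}\label{th:equiv}
Let $\Psi$ be the linear map with $\Psi[X]=(xy)^{\chi(X)}P(\partial X)$, where $X$ runs over the compact subsurfaces of the interior of $\Sigma$ with no contractible boundary circle. Then $\Psi$ is injective, and
\[
P(\calL(G))=\Big(\frac{1}{xy}\Big)^{v(G)}\Big(\frac yx\Big)^{e(G)}\,
\Psi\,\calT\Big(G;\,x^2-1,\,\frac{x-x^{-1}}{xy^2}\Big).
\]
Given $v(G)$ and $e(G)$, the invariants $P(\calL(G))$ and $\calT(G;\al,\be)$ therefore determine each other.
\end{theorem}

\begin{proof}
By \eqref{eq:state}, the state $H$ contributes
\[
(y/x)^{e(G)}(xy)^{-e(H)}\de^{c_+(H)+c_-(H)}P(\partial\widehat H).
\]
We have $v(G)-e(H)=\chi(N(H))=\chi(\widehat H)+c_+(H)-c_-(H)$. Eliminating $e(H)$ gives the formula, with $\al=xy\de$ and $\be=\de/xy$. These two values are algebraically independent, so the substitution loses nothing.

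For injectivity it is enough to recover $[X]$ from the multiset of homotopy classes of the oriented circles of $\partial X$. This multiset determines the unoriented multicurve up to isotopy. Group its circles into parallel families. The jump in the indicator function of $X$ across a family is the signed number of circles in that family, which is known. The indicator function vanishes on $\partial\Sigma$, so it is known on both sides of every family. Within a family it alternates. Hence $[X]$ is determined.
\end{proof}

\begin{corollary}
Given $v(G)$, $e(G)$ and $k(G)$, the polynomial $P(\calL(G))$ determines $R(G;\al,\be,\ga)$ for all $\al,\be,\ga$. If $\Sigma=N(G)$, it also determines the Krushkal and surface Tutte polynomials of the ribbon graph $G$.
\end{corollary}

\begin{proof}
We have $k(H)=k(\widehat H)+c_+(H)$, $n(H)=n(\widehat H)+c_-(H)$ and $g(H)=g(\widehat H)$. So $R$ is obtained from $\calT$ by the substitution
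\[
[X]\mapsto\al^{k(X)-k(G)}\be^{n(X)}\ga^{2g(X)}.
\]
Now cap off the boundary of $\Sigma$. In the state sums of \cite{Kr,GKRV}, the term of $H$ depends only on $\chi(N(H))$ and on the genera of the components of $N(H)$ and of its complement. These genera are those for $\widehat H$ and its complement, together with $c_+(H)$ and $c_-(H)$ zeros respectively.
\end{proof}

\section{A tangle of weight zero}\label{sec:4}

We now allow arbitrary tangles in \eqref{eq:state}. The aim of this section is the following result.

\begin{theorem}\label{th:zero}
There is an edge tangle $S$ with a closed component $O$ such that $S=\kappa D$ with $\kappa\neq0$, while the coefficient of $C$ in $S\setminus O$ is non-zero.
\end{theorem}

Since the skein modules of a ball are free, we may calculate over $K=\Q(x,y)$. Put
\[
t=x^2,\qquad q=\de^2,\qquad \eta=1+y^2.
\]
Then $t$ and $q$ are algebraically independent, $xy\de=t-1$ and $y^2=(t-2+t^{-1})/q$.

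\subsection{Tangles and colourings}
We shall compute in the language of the Potts model (see \cite{BKW,So}). By a \emph{function of colours} we mean a $K$-valued function of several variables which depends only on which of them are equal. We write $[a=b]$ for the indicator of equality. Sums are taken as if there were $q$ colours: if the other variables take $k$ distinct values, then $\sum_s$ runs over these values and over one new value, which is counted $q-k$ times. The usual rules for sums and matrix products hold, since they are polynomial identities in $q$ which are true for large integers.

Consider a tangle, drawn in a disc, whose ends are grouped into adjacent pairs, each oriented like the sides of a ribbon leaving the disc. Call these pairs \emph{terminals}, and give each a colour variable. For a non-crossing partition $\pi$ of the terminals, let $D_\pi$ be the crossingless tangle which bounds one disc for each block. Let $[\pi]$ be the indicator that the colours are constant on every block. If a tangle has class $\sum_\pi c_\pi\de^{|\pi|}D_\pi$, we call $\sum_\pi c_\pi[\pi]$ its \emph{function}. The function determines the class. A function is \emph{realizable} if a non-zero multiple of it is the function of a tangle.

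A \emph{network} consists of vertices and boxes in a disc, joined by disjoint ribbons. Each box contains a tangle, and each of its terminals is joined to a vertex. Some vertices, called \emph{external}, are joined once to the boundary of the disc. The boxes, together with the boundaries of the vertices and ribbons, form a tangle with one terminal for each external vertex.

\begin{lemma}\label{le:glue}
Suppose that every box of a network has a function. Multiply these functions and sum over the colours of the internal vertices. Up to a power of $\de$ which does not depend on the contents of the boxes, the result is the function of the network.
\end{lemma}

\begin{proof}
By linearity, let the $i$-th box contain $\de^{|\pi_i|}D_{\pi_i}$. The network then bounds a planar surface. Let $k$ of its components miss the external vertices, and let the others induce the partition $\pi$. If there are $v$ vertices and $m$ terminals of boxes, the surface has first Betti number $n=m-v-\sum|\pi_i|+k+|\pi|$, and the tangle has $k+n$ closed components. The class is therefore $\de^{m-v}q^k\de^{|\pi|}D_\pi$, while the sum over colours is $q^k[\pi]$.
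\end{proof}

\subsection{The ring of weights}
An edge tangle of weight $w$ realizes $\mu^{[a=b]}$, where $\mu=1+\de w$. Let $U\subset K$ be the set of all these $\mu$, and let $\calR$ be the ring generated by $U$. Thus if $f$ is realizable and $f(a,b)\neq0$ for $a\neq b$, then $f(a,a)/f(a,b)\in U$. Parallel edges show that $U$ is closed under multiplication.

The first two clasps of \eqref{eq:clasps} give $t^{\pm1}\in U$. Let $\Pi$ be the idempotent matrix with all entries $1/q$, and put $M=I+(t-1)\Pi$. Then $M^p=I+(t^p-1)\Pi$. The last two clasps realize $M^{\pm1}$, so paths realize $M^p$, and
\begin{equation}\label{eq:mup}
\mu_p:=1+\frac{q}{t^p-1}\in U\qquad(p\neq0).
\end{equation}

Given colours $r,r'$, let $\Delta$ be the diagonal matrix with $\Delta_s=t^{[s=r]-[s=r']}$, and put
\[
\Gamma(r,r';a,b)=(M\Delta M^{-1})_{ab}.
\]
A star with four edges realizes $\Gamma$, with its terminals in any cyclic order. Exchanging $r$ and $r'$ inverts the matrix, and $\Gamma(r,r;a,b)=[a=b]$. For $r\neq r'$ we have $\Pi\Delta\Pi=\eta\Pi$, so
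\[
\Gamma(r,r';a,b)=\Delta_a[a=b]+\frac{(t-1)\Delta_b+(t^{-1}-1)\Delta_a}{q}-y^2\eta .
\]
In particular, for distinct $r,r',c$,
\begin{equation}\label{eq:Gamma}
\begin{gathered}
\Gamma(r,r';r',r')=\eta(t^{-1}-y^2),\qquad \Gamma(r,r';r,r')=-y^2(1+\eta),\\
\Gamma(r,r';r',c)=y^2(t^{-1}-y^2).
\end{gathered}
\end{equation}

\begin{lemma}\label{le:ring}
The elements $q$, $\eta$, $t^{-1}-y^2$ and $t^p-1$ for $p\neq0$ are units of $\calR$. There is also a unit $\ep$ of $\calR$ such that both $\ep$ and $-\ep$ lie in $U$.
\end{lemma}

\begin{proof}
By \eqref{eq:mup}, $\calR$ contains $q/(t^p-1)$, and so it contains $q$ and $q/y^2=tq^2/(t-1)^2$.

We first show that $y^2\in\calR$. Take two strands with the same direction. Let $\sigma$ be their positive crossing and put $\tau=x\sigma$, so that $\tau-\tau^{-1}=y$. Encircle both strands by a circle which links them positively. At a crossing of the circle with the second strand, switching leaves a meridian of the first strand, which has class $x^{-2}(\de+xy)$, and smoothing gives $\sigma^2$ (compare \cite{Mor}). So this tangle, and likewise the one with the circle reversed, have classes
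\[
x^{-4}\big(\de+xy(1+\tau^2)\big)\qquad\text{and}\qquad x^{4}\big(\de-x^{-1}y(1+\tau^{-2})\big).
\]
Since $\tau^2=1+y\tau$ and $\tau^{-2}=1+y^2-y\tau$, their product is
\[
\theta+\de y^2(t+1)\,\sigma,\qquad\text{where }\theta=q+y^2(2q+t^{-1}-5-y^2).
\]
A half twist of the two right-hand ends takes the identity braid and $\sigma$ to the two crossingless edge tangles. Turning if necessary, we take these to be $C$ and $D$ respectively. We obtain $\mu\in U$ with
\[
(t+1)(\mu-1)=\theta/y^2=q/y^2+2q+t^{-1}-5-y^2 .
\]
Hence $y^2\in\calR$.

Next, for $\mu\in U$ consider
\[
f(a,b)=\sum_s\Gamma(b,a;a,s)\,\mu^{[s=a]}\,\Gamma(a,b;s,b).
\]
Its network is a path from $a$ to $b$, with further edges to $a$ on one side and to $b$ on the other, so it is planar. We have $f(a,a)=\mu$. The two matrices are mutually inverse, so for $a\neq b$
\[
f(a,b)=(\mu-1)\,\Gamma(b,a;a,a)\,\Gamma(a,b;a,b)=(\mu-1)\xi,
\]
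where $\xi=y^2\eta(1+\eta)(y^2-t^{-1})$. Put $\ep=1/((t-1)\xi)$. The choices $\mu=t$ and $\mu=t^{-1}$ give $t\ep\in U$ and $-\ep\in U$. Hence $\pm\ep\in U$.

Each factor of $(t-1)\xi$ lies in $\calR$, so each is a unit. Therefore $q=(t-1)^2/(ty^2)$ is a unit, and then so is $t^p-1$.
\end{proof}

For $r\in\calR$, let $\|r\|$ be the least number of terms in an expression $r=\sum\pm u_i$ with $u_i\in U$. The next lemma says that powers, even powers of $2$, have very short expressions.

\begin{lemma}\label{le:short}
For every $r\in\calR$ we have $\lim_{d\to\infty}\|r^d\|^{1/d}\leq1$.
\end{lemma}

\begin{proof}
The function $\|\cdot\|$ is a submultiplicative norm. It is complete because it takes integer values, so $\calR$ is a commutative Banach ring. By Berkovich's spectral radius formula \cite[Theorem~1.3.1]{Be}, the limit is the maximum of $|r|$ over all multiplicative seminorms with $|\cdot|\leq\|\cdot\|$. Such a seminorm is at most $1$ on $U$. If it is ultrametric, it is then at most $1$ on all of $\calR$.

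Suppose that it is not ultrametric. It induces an archimedean absolute value on the field of fractions of the quotient of $\calR$ by its kernel. By Ostrowski's theorem it is a positive power of $|\phi(\cdot)|$, for some homomorphism $\phi:\calR\to\mathbb{C}$. As $t^{\pm1}\in U$, the number $\phi(t)$ has modulus $1$. By Lemma~\ref{le:ring}, it is not a root of unity, and $\phi(q)\neq0$. Its powers come arbitrarily close to $1$, so $|\phi(\mu_p)|$ is unbounded. This contradicts \eqref{eq:mup}.
\end{proof}

\subsection{Gates}
To use Lemma~\ref{le:short} we need a network which adds weights. It will do so only in the presence of a third terminal of a different colour.

\begin{definition}
A \emph{gate of value $\nu$} is a realizable function $f(a,c\mid b)$ such that
\[
f(a,c\mid b)=\begin{cases}
1&\text{if $a,b,c$ are distinct},\\
\nu&\text{if }a=c\neq b,\\
0&\text{if $b$ equals exactly one of $a$ and $c$}.
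\end{cases}
\]
Nothing is required when $a=b=c$.
\end{definition}

Adding an edge between $a$ and $c$ multiplies the value of a gate by any chosen element of $U$. A gate is symmetric in $a$ and $c$, so the cyclic order of its terminals does not matter. The next lemma provides a first gate.

\begin{lemma}\label{le:lasso}
There is a realizable function $\lambda(a,c\mid b)$ which vanishes when $b$ equals exactly one of $a$ and $c$, and which takes the values
\[
\lambda_1=(t-1)y^2\eta,\qquad \lambda_2=1+(t^2-1)\eta^2,\qquad t^2
\]
when the colours are distinct, when $a=c\neq b$, and when $a=b=c$, respectively. In particular there is a gate of value $\nu_0=\lambda_2/\lambda_1$. Moreover $\nu_0^{-1}\in\calR$.
\end{lemma}

\begin{proof}
Take three vertical strands with alternating directions. Let the terminal $b$ consist of the two ends of the first strand. Let $a$ and $c$ consist of the upper and of the lower ends of the other two. The five tangles $D_\pi$ are the Temperley--Lieb diagrams. Rescale all functions by a common factor so that the identity braid has function $[a=c]$. By Lemma~\ref{le:glue}, stacking is then multiplication of matrices indexed by $(a,c)$, with $b$ fixed. The cup-cap $e_1$ on the first two strands has function $\de[a=b=c]$.

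Let $\rho$ be the identity braid with a circle round the first two strands. With either orientation, the circle clasps one strand positively and the other negatively. By \eqref{eq:clasps},
\[
\rho=(\de+xy-x^{-1}y)-y^2e_1=\de\eta-y^2e_1 .
\]
So $\rho$ is diagonal, with entry $\de$ at $a=b$ and $\de\eta$ elsewhere.

Let $J=\sigma_2\sigma_1^2\sigma_2$ be the braid in which the third strand encircles the first two. By isotopy $Je_1=e_1J=e_1$, so $J$ commutes with $\rho$. In $J$ the crossings $\sigma_1$ are positive and the crossings $\sigma_2$ are negative. Put $\tau=x\sigma_1$ and $u=x^{-1}\sigma_2$. The skein relation gives $x\sigma_2^{-1}=u+yE$, where $E$ is a cup-cap in the last two positions. Thus
\[
J=u\tau^2u,\qquad J^{-1}=(u+yE)\tau^{-2}(u+yE).
\]
We have $\tau^2+\tau^{-2}=2+y^2$ and $u^2=1-yuE$. So $J+J^{-1}-(2+y^2)$ is a combination of tangles in which a trivial arc joins the two ends of $a$ or the two ends of $c$. The function of such a tangle is a combination of $1$, $[a=b]$ and $[b=c]$. Because $Je_1=e_1J=e_1$, the function of $J+J^{-1}$ equals $2[a=c]$ whenever $b\in\{a,c\}$. This determines the three coefficients, and the function of $J+J^{-1}$ is
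\[
(2+y^2)[a=c]+y^2\big(1-[a=b]-[b=c]\big).
\]

Each of $J^{\pm1}$ is obtained from $\rho$ by banding the suitably oriented circle to the third strand. Putting a clasp at the site of the band gives a tangle of class $x^{-2}(J^{\pm1}+xy\rho)$. Let $\lambda$ be the function of
\[
(J+xy\rho)(J^{-1}+xy\rho)=1+(xy\rho)^2+xy\rho\,(J+J^{-1}).
\]
Its values follow from the formulae above and $xy\de=t-1$. Finally $\lambda(a,a\mid b)$ is realizable, so $t^2/\lambda_2\in U$ and $\nu_0^{-1}\in\calR$.
\end{proof}

\begin{proposition}\label{pr:sum}
There are $A,B\in\calR$ with $B\neq0$, and a fixed network with two empty boxes, with the following property. When gates of values $\nu_1$ and $\nu_2$ are put into the boxes, the network realizes a gate of value $(\nu_1+\nu_2+A)/B$.
\end{proposition}

\begin{proof}
First place three copies of $\lambda$ round a central vertex, to realize
\[
h(a,b,c)=\sum_s\lambda(s,b\mid a)\,\lambda(s,c\mid b)\,\lambda(s,a\mid c).
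\]
If $a=b$, a non-zero term has $s=a$ by the first factor, and then $c=b$ by the second. By cyclic symmetry, $h$ vanishes when exactly two colours agree. It equals $t^6$ when all three agree, and $h_1=(q-3)\lambda_1^3$ when they are distinct. The realizable function $\sum_s h(a,b,s)^2$ shows that $t^{12}/((q-2)h_1^2)\in U$. So $q-2$ is a unit of $\calR$.

Let $f_1$ and $f_2$ be the given gates. Define
\begin{align*}
\Phi(a,c_1,c_2)&=\sum_{b}f_1(a,c_1\mid b)\,f_2(a,c_2\mid b),\\
W(a,c_1,c_2,c_3)&=\sum_s\Gamma(a,c_2;c_2,s)\,\Gamma(c_1,a;s,c_3)\,\lambda(c_2,c_3\mid s),\\
F(c_1,c_2,c_3)&=\sum_a\Phi(a,c_1,c_2)\,W(a,c_1,c_2,c_3),\\
f(c_2,c_3\mid b)&=\sum_{c_1}F(c_1,c_2,c_3)\,h(c_1,c_2,b)\,h(c_1,c_3,b).
\end{align*}
To see that this network is planar, draw $\Phi$ in a triangle $ac_1c_2$. Attach the triangle $ac_2s$, then the quadrilateral $c_1asc_3$, and then the triangle $c_2sc_3$, each along all the sides it shares with what has been drawn. The result is a triangle $c_1c_2c_3$ carrying $F$. Finally attach the triangles $c_1c_2b$ and $c_1c_3b$. So $f$ is realizable.

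Suppose that $c_1\neq c_2$. In a non-zero term of $\Phi$, if $b$ were one of $a,c_1,c_2$ then all four colours would be equal. So $b$ differs from them all, and
\[
\Phi=(q-2)\nu_i\ \text{ if }a=c_i,\qquad \Phi=q-3\ \text{ if }a\notin\{c_1,c_2\}.
\]
If $a=c_1$, the second factor of $W$ is $[s=c_3]$. If $a=c_2$, the first factor is $[s=c_2]$. In either case $\lambda$ forces $s=c_2=c_3$, and \eqref{eq:Gamma} gives
\[
W=\omega\,[c_2=c_3],\qquad\text{where }\omega=t^2\eta(t^{-1}-y^2).
\]
By Lemma~\ref{le:ring}, $\omega$ is a unit of $\calR$.

Let $W_1$ and $W_2$ be the values of $\sum_{a\notin\{c_1,c_2\}}W$ when $c_1,c_2,c_3$ are distinct and when $c_1\neq c_2=c_3$, respectively. They lie in $\Z[t^{\pm1},q^{\pm1}]\subset\calR$ and do not depend on the gates. The corresponding values of $F$ are
\[
F_1=(q-3)W_1,\qquad F_2=(q-3)W_2+(q-2)\,\omega\,(\nu_1+\nu_2).
\]
To check that $W_1\neq0$, put $q=3$ and leave $t$ indeterminate. Only the term with $a=c_3$ and $s=c_1$ survives. By \eqref{eq:Gamma} it is
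\[
\Gamma(c_3,c_2;c_2,c_1)\,\Gamma(c_1,c_3;c_1,c_3)\,\lambda_1=-y^4(t^{-1}-y^2)(1+\eta)\lambda_1,
\]
with $y^2=(t-2+t^{-1})/3$, and this is non-zero.

Now consider $f$. If $b$ equals exactly one of $c_2$ and $c_3$, then one factor $h$ forces $c_1=b$ and the other vanishes. If $b$ equals neither, then $c_1$ must differ from $b$, $c_2$ and $c_3$. In that case $f=(q-3)h_1^2F_1\neq0$ when $c_2\neq c_3$, and $f=(q-2)h_1^2F_2$ when $c_2=c_3$. So $f$ is a multiple of a gate of the required value, with
\[
A=\frac{(q-3)W_2}{(q-2)\,\omega},\qquad B=\frac{(q-3)^2W_1}{(q-2)^2\,\omega}.\qedhere
\]
\end{proof}

\subsection{Construction of the tangle}

\begin{proof}[Proof of Theorem~\ref{th:zero}]
Given $u_1,\dots,u_{2^d}\in U$, take gates of values $\nu_0u_i$. Combine them by Proposition~\ref{pr:sum} along a complete binary tree of depth $d$. By induction on $d$, the result is a gate $f$ of value
\begin{equation}\label{eq:tree}
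\nu=B^{-d}\Big(\nu_0\sum_{i=1}^{2^d}u_i+A\sum_{k=1}^d2^{d-k}B^{k-1}\Big).
\end{equation}
Fix $u_1=1/\eta$, and realize it by the tangle $D$ with a circle $O$ round its two arcs. (This is $\rho$ without its third strand.) We claim that for large $d$ the other $u_i$ can be chosen so that $\nu=2-q$. Their sum has to be
\[
r_d=\nu_0^{-1}\Big((2-q)B^d-A\sum_{k=1}^d2^{d-k}B^{k-1}\Big)-\eta^{-1}\ \in\calR .
\]

By Lemma~\ref{le:short}, both $\|2^j\|$ and $\|B^j\|$ are $O((3/2)^j)$. Hence
\[
\|\ep^{-1}r_d\|=O\big(d\,(3/2)^d\big)=o(2^d).
\]
Since $\pm\ep U\subset U$, it follows that $r_d$ is a sum, without signs, of $o(2^d)$ elements of $U$. We may lengthen this sum by pairs $\ep,-\ep$. We may also change the parity of its length by adding a fixed number of terms. Indeed, expanding $(t-1)^{-1}$ in the identity
\[
\ep\,\big(t(t-1)^{-1}-(t-1)^{-1}-1\big)=0
\]
writes zero as a sum of an odd number of elements of $U$. So for large $d$ the element $r_d$ is a sum of exactly $2^d-1$ elements of $U$, which proves the claim.

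Now make the terminal $c$ of $f$ internal. For $a\neq b$ we have
\[
\sum_c f(a,c\mid b)=q-2+\nu=0,
\]
so the resulting edge tangle is a multiple of $C$. Deleting $O$ replaces $u_1$ by $1$. By \eqref{eq:tree} this changes $\nu$, and so the coefficient of $D$ becomes non-zero.

Let $S$ be the result of turning this edge tangle. Then $S=\kappa D$, while the coefficient of $C$ in $S\setminus O$ is non-zero. Finally, $\kappa\neq0$ because the closures of $S$ are links in $S^3$, and the HOMFLY polynomial of such a link is never zero.
\end{proof}

\section{The genus of a link}\label{sec:5}

The \emph{genus} of a link $L\subset\Sigma\times I$ will mean the least genus of a subsurface $\Sigma'\subset\Sigma$ such that $L$ is isotopic into $\Sigma'\times I$. In the language of \cite{Mo}, a link is \emph{essential} if its genus is that of $\Sigma$. Moffatt's conjecture asserts that $P(L)$ determines the genus of $L$.

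\begin{theorem}\label{th:genus}
Let $\Sigma$ be a compact, connected, oriented surface of genus $g\geq1$, with or without boundary. There are links $L_0,L_1,\dots,L_g\subset\Sigma\times I$ such that $L_0$ lies in a ball, $L_j$ has genus exactly $j$, and
\[
P(L_0)=P(L_1)=\dots=P(L_g).
\]
In particular, the conjecture is false for every such $\Sigma$.
\end{theorem}

\begin{proof}
Let $G\subset\Sigma$ have one vertex and loops $\ell_1,\dots,\ell_{2g}$ forming a standard symplectic system, so that the first $2j$ loops have a neighbourhood of genus $j$. Take $S=\kappa D$ from Theorem~\ref{th:zero}. Joining two adjacent ends from different terminals of $S$ gives a one-string tangle of class $\kappa$. Tie this into one arc of $D$, to get an edge tangle $S_0$ which also has class $\kappa D$.

Let $L_j$ be the link with $S$ on the first $2j$ loops and $S_0$ on the others. By \eqref{eq:state}, $P(L_j)$ is $\kappa^{2g}$ times the class of the unknot, for every $j$. Each copy of $S_0$ can be retracted to the vertex. So $L_0$ lies in a ball and $L_j$ has genus at most $j$.

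For the lower bound we may cap off $\partial\Sigma$ and assume that $\Sigma$ is closed. Suppose that $L_j$ is isotopic into $\Sigma'\times I$, and let $\ell$ be one of the first $2j$ loops. Delete the circle $O$ from the copy of $S$ on $\ell$. The remaining link $L'$ is also isotopic into $\Sigma'\times I$. By \eqref{eq:state} and Theorem~\ref{th:zero},
\begin{equation}\label{eq:sub}
P(L')=\kappa_1P(\text{unknot})+\kappa_2P(\partial N(\ell)),\qquad\kappa_2\neq0 .
\end{equation}

Let $\zeta$ be a simple closed curve disjoint from $\Sigma'$. We claim that its algebraic intersection number $m$ with $\ell$ is zero. If not, then $\zeta$ is non-separating, so we can embed $\Sigma\times I$ in $S^3$ in such a way that $\zeta$ has non-zero linking number with its push-off. Let $\varphi$ be the Dehn twist along $\zeta$. The links $\varphi^n(L')$ are all isotopic to $L'$, since $\varphi$ fixes $\Sigma'$. Applying $\varphi^n$ to \eqref{eq:sub}, we see that the two-component links $\partial N(\varphi^n\ell)\subset S^3$ all have the same HOMFLY polynomial. They therefore have the same linking number. But $\varphi^n\ell$ is homologous to $\ell\pm nm\zeta$, so this linking number is a polynomial of degree exactly two in $n$. This contradiction proves the claim.

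The first homology of $\Sigma\setmin\Sigma'$ is spanned by simple closed curves. By Lefschetz duality, the orthogonal complement of its image in $H_1(\Sigma;\Q)$ is the image of $H_1(\Sigma';\Q)$. By the claim, the latter image contains the classes of $\ell_1,\dots,\ell_{2j}$. So the intersection form of $\Sigma'$ has rank at least $2j$, and $\Sigma'$ has genus at least $j$.
\end{proof}

\begin{corollary}
For every link $L\subset\Sigma\times I$, there is an essential link with the same full HOMFLY polynomial as the split union of $L$ and the link $L_0$ in a ball.
\end{corollary}

\begin{proof}
Stack $L$ above $L_g$. The result is essential because it contains $L_g$, and stacking respects the skein relation.
\end{proof}

\begin{remark}
The equalities in Theorem~\ref{th:genus} come from skein relations inside balls. They hold whichever basis is used to write $P$ as a polynomial, and so they hold for the two-variable polynomial of \cite{Mo} as well. Our examples have many components, and the proof of Lemma~\ref{le:short} gives no bound on their size. We have not settled the restriction of the conjecture to knots.
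\end{remark}

\end{document}
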